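\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\renewcommand{\labelenumi}{\textup{\arabic{enumi})}}

\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathfrak C}
\newcommand{\db}{\bar\delta}
\newcommand{\Ld}{L^{\bar\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathbf x}
\newcommand{\ts}{\mathbf t}
\newcommand{\sv}{\mathbf s}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to
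 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}

\title[Generic derivations and invariant polynomials]{Generic derivations and
invariant polynomials\\ Simplicity, imaginaries, and open core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an algebraically bounded theory and $T_g$ its expansion by finitely
many generic derivations, commuting or not. We give short proofs of the
theorems of Fornasiero and Terzo on the simplicity, the imaginaries and the
open core of $T_g$. Simplicity is read off from the definition of dividing,
without the Kim--Pillay theorem. The argument for imaginaries needs neither
simplicity nor a topology, and so proves their conjecture that $T_g$
eliminates imaginaries modulo $T^{eq}$.
\end{abstract}

\maketitle
\tableofcontents

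\section{Introduction}

This note concerns the properties that an algebraically bounded field keeps
when generic derivations are added to it. Let $T$ be a complete, model
complete, algebraically bounded $L$-theory of fields of characteristic~$0$.
Fornasiero and Terzo \cite{FT24} proved that the theory of models of $T$ with
derivations $\db=(\delta_1,\dots,\delta_k)$ has a model completion, whether or
not the derivations are required to commute. We call it $T_g$ in both cases.

The sequel \cite{FT25} answers several questions on $T_g$, among them:
\begin{enumerate}
\item Does $T_g$ inherit simplicity from $T$?
\item Does $T_g$ have imaginaries besides those of $T$?
\item Do the derivations define new open sets?
\end{enumerate}
We collect the answers in one statement. Here $\Jet a$ is the tuple of all
iterated derivatives of~$a$.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item If $T$ is simple, then $T_g$ is simple, and forking independence in
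$T_g$ is forking independence of jets in $T$. If moreover $T$ satisfies the
independence theorem over algebraically closed real sets, so does $T_g$.
\item Every imaginary of $T_g$ is interdefinable with an imaginary of $T$.
\item If $T$ has a definable topology for which dimension is local, then $T$
is the open core of $T_g$.
\end{enumerate}
\end{mainthm}

Part 1) is \cite[Thms.~7.1 and~7.4]{FT25}. It is proved there by lifting
forking to an independence relation for $T_g$, checking the independence
theorem, and applying the Kim--Pillay theorem. Le\'on S\'anchez and Mohamed
\cite{LSM} take the same route in an abstract setting, on which the proof in
\cite{FKM26} rests; for earlier cases see \cite{MS14,Moh23}. In
\S\ref{sec:simple} we show directly that a type does not divide if its jet
type does not fork. Simplicity follows at once by local character, with no
use of the independence theorem, or even of the symmetry of forking. The
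closest earlier argument is the transfer of NTP$_2$, for one derivation, by
Kaplan and Kesting \cite{KK25}. They also remove a Zariski closed set that is
constant along an indiscernible sequence; they find it by Noetherianity, after
reducing to one variable and minimizing the order. J.~Kim \cite{Kim26} has
further preservation results for non-commuting derivations.

Part 2) is \cite[Conj.~3.7]{FT25}. That paper treats two cases by separate
methods. For simple $T$ with (geometric) elimination of imaginaries it uses
canonical independence relations, a rank, and an argument of Chatzidakis and
Hrushovski \cite{CH99}. For suitable topological $T$ it uses an idea of
Tressl, which is to code a set through the closure of its set of jets
\cite{FK21,CKP23}. In \S\ref{sec:EI} we give one argument, of about a page,
for every $T$. It replaces Tressl's closure by a germ, a familiar device in
the theory of valued fields (see e.g.\ \cite{Rid19}). The general case is
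listed as open in \cite{FKM26}, and we know of no earlier proof.

Part 3) is \cite[Thm.~11.9]{FT25}, which extends \cite{FK21,CKP23}. In
\S\ref{sec:open} we show that a differential type is dense in the underlying
$L$-type, in the spirit of Boxall and Hieronymi \cite{BH12}. This needs no
topology or dimension on infinite tuples.

There are two tools. The first is the Extension Theorem of \cite{FT25}, which
we reprove in \S\ref{sec:ext}. We use it in the form: \emph{if a system of
conditions has no solution which is a jet, then its solutions satisfy a
polynomial equation}. The second is Artin's trick from Galois theory, which
makes that polynomial invariant (\S\ref{sec:inv}). The only results on generic
derivations that we quote for the Main Theorem are the existence of $T_g$ and
its relative quantifier elimination, both from \cite{FT24} and both also
assumed in \cite{FT25}.

For completeness, \S\ref{sec:tt} recovers the characterization in \cite{FT25}
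of when $T_g$ is totally transcendental. The original proof is already short,
and we claim no real simplification there.

\section{Preliminaries and conventions}

\subsection{Generic derivations}
Let $F=\dcl_L(\emptyset)$. \emph{Algebraically bounded} means that in every
model of $T$, the set $\acl_L(S)$ consists of the elements algebraic over the
field $F(S)$. Fix $k\geq1$ and derivations $\bar\eta$ on $F$. A $k$-tuple of
derivations on a field containing $F$ is \emph{admissible} if it extends
$\bar\eta$ and, in the commutative case, its members commute. Put
$\Ld=L\cup\{\db\}$. Let $\Gamma$ be the free (commutative, in the commutative
case) monoid on $\db$, and $\Jet a=(\gamma a)_{\gamma\in\Gamma}$.

\begin{fact}[\cite{FT24}]\label{f:QE}
The theory of models of $T$ with an admissible tuple of derivations has a
model completion $T_g$. Every $\Ld$-formula $\alpha(x)$ is equivalent modulo
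$T_g$ to $\beta(\Jet x)$ for some $L$-formula $\beta$. Hence the $L$-type of
$\Jet a$ determines the $\Ld$-type of $a$.
\end{fact}

We work in a monster model $\C$ of $T_g$, sufficiently saturated and strongly
homogeneous for both $L$ and $\Ld$. Parameter sets and partial types are
small. A \emph{differential subfield} is a small subfield of $\C$ that
contains $F$ and is closed under $\db$. The one generated by $S$ is
$F\langle S\rangle$. We write $\tp_L,\equiv^L,\ind^L$ for types and forking
independence in $T$, and $\tp_{\db},\equiv^{\db},\ind^{\db}$ for those
in~$T_g$.

\subsection{Notation and known results}
A tuple $c$ is \emph{free from $S$ over} a field $A$ if $A(c)$ and $A(S)$ are
algebraically disjoint over $A$. This relation is symmetric and transitive.
Let $\rk(c/S)$ be the transcendence degree of $c$ over $F(S)$. For an
$L(S)$-definable set $Z$, put $\dim Z=\max\{\rk(z/S):z\in Z\}$, with
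$\dim\emptyset=-\infty$.

\begin{fact}[\cite{vdD89,JY23}]\label{f:dim}
$\dim Z$ is the dimension of the Zariski closure of $Z$, and $\dim$ is
$L$-definable in $L$-definable families.
\end{fact}

In characteristic $0$, if $s$ is a transcendence basis of $D/B$, then a
derivation $B\to D$ extends uniquely to $D$ with any prescribed values on $s$.
A commutator of derivations is a derivation, so it vanishes on $D$ once it
vanishes on $B$ and $s$.

We use the following standard facts on forking \cite{Kim98},
\cite[Ch.~7]{TZ12}. In any theory, a type $q(x,b)$ does not divide over $A$
iff $\bigcup_i q(x,b_i)$ is consistent for every $A$-indiscernible sequence
$(b_i)_{i\in\mathbb Q}$ with $b_0=b$. A type that does not fork over $A$
extends to any larger set without forking over $A$. A theory is simple iff it
has \emph{local character}: each type in finitely many variables does not
divide over some subset of its domain of size at most $|T|$. In a simple
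theory forking equals dividing, Morley sequences exist, and \emph{Kim's lemma}
holds: if $\varphi(x,b)$ divides over $A$, then
$\{\varphi(x,b_i):i<\omega\}$ is inconsistent for every Morley sequence
$(b_i)$ in $\tp(b/A)$.

\section{The Extension Theorem}\label{sec:ext}

Part 1) of Theorem~\ref{t:ext} is \cite[Thm.~5.3]{FT25}, and the idea of the
proof is the same.

\begin{lemma}\label{l:embed}
Let $B$ be a differential subfield and $D\supseteq B$ a small subfield of
$\C$. Let $\bar\eps$ be an admissible tuple of derivations on $D$ that agrees
with $\db$ on $B$. Then there is an $L$-elementary map $h\colon D\to\C$ over
$B$ with $h\eps_i=\delta_ih$ for all $i$.
\end{lemma}

\begin{proof}
Take a small $N\prec_L\C$ containing $D$. Extend $\bar\eps$ to $N$ by giving
it the value $0$ on a transcendence basis over $D$; it remains admissible.
Embed $(N,\bar\eps)$ in a small $N^*\models T_g$. Since $T$ is model complete,
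$N\prec_LN^*$. So $B$ has the same $L$-type in $N^*$ and in $\C$, and hence
the same $\Ld$-type by Fact~\ref{f:QE}. By saturation $N^*$ embeds
elementarily in $\C$ over $B$. Restrict this embedding to $D$.
\end{proof}

Given a differential subfield $A$ and a finite tuple $a$, we always write
\[
p(\xx)=\tp_L(\Jet a/A),
\]
and we choose a subtuple $\ts$ of the variables $\xx$ whose values at $\Jet a$
form a transcendence basis of $A(\Jet a)$ over $A$. Thus a realization of $p$
is free from $S$ over $A$ iff its $\ts$-coordinates are algebraically
independent over $A(S)$. A \emph{jet} is a tuple of the form $\Jet a'$.

\begin{thm}[Extension]\label{t:ext}\leavevmode
\begin{enumerate}
\item Let $B\supseteq A$ be a differential subfield, and let $c\models p$ be
free from $B$ over $A$. Then $\Jet a'\equiv^L_Bc$ for some $a'$.
\item Let $\Sigma(\xx)\supseteq p$ be a partial $L$-type that no jet realizes.
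Then some nonzero $f\in\C[\ts]$ vanishes at all realizations of $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
1) The isomorphism $A(\Jet a)\to A(c)$ over $A$ that sends $\Jet a$ to $c$
carries $\db$ to derivations $\db'$ of $A(c)$, for which $c$ is a jet. The
$\ts$-coordinates of $c$ are a transcendence basis of $B(c)$ over $B$. Let
$\bar\eps$ be the derivations of $B(c)$ that agree with $\db$ on $B$ and with
$\db'$ on this basis. By uniqueness they agree with $\db'$ on all of $A(c)$.
In the commutative case their commutators vanish on $B$ and on $A(c)$, so
$\bar\eps$ is admissible. If $h$ is given by Lemma~\ref{l:embed}, then $h(c)$
is the required jet.

2) Let $B\supseteq A$ be a differential subfield containing the parameters of
$\Sigma$. By 1), the set $\Sigma\cup\{f\neq0: f\in B[\ts]\setminus\{0\}\}$ is
inconsistent. By compactness finitely many $f$ suffice; take their product.
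\end{proof}

\section{Invariant polynomials}\label{sec:inv}

The next lemma is classical. It is a weak form of Weil's theorem on fields of
definition, and the proof is Artin's.

\begin{lemma}\label{l:artin}
Let $G$ be a group of field automorphisms of $\C$, and $V$ a $G$-invariant set
of tuples. If a nonzero $f\in\C[\ts]$ vanishes on $V$, then there is such an
$f$ whose coefficients are fixed by $G$.
\end{lemma}

\begin{proof}
Choose $f$ with as few monomials as possible, and with one coefficient equal
to $1$. For $g\in G$, the polynomial $f-f^g$ vanishes on $V$ and has fewer
monomials. So it is zero.
\end{proof}

\begin{corollary}\label{c:free}
Work in either $L$ or $\Ld$. Let $G$ be the group of automorphisms of $\C$
over a small set of imaginaries, and $A\subseteq\C$ its fixed field. For every
tuple $b$ and set $S$, some element of the orbit $Gb$ is free from $S$
over~$A$.
\end{corollary}

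\begin{proof}
Let $s\subseteq b$ be a transcendence basis of $A(b)$ over $A$. No nonzero
polynomial over $A$ vanishes at $s$. By Lemma~\ref{l:artin}, no nonzero
polynomial over $\C$ vanishes on all of $Gs$. This orbit is type-definable, so
by compactness some $gs$ is algebraically independent over $A(S)$. Then $gb$
is free from $S$ over $A$.
\end{proof}

\section{Simplicity}\label{sec:simple}

\begin{thm}\label{t:simple}
If $T$ is simple, then so is $T_g$.
\end{thm}

The two preliminary results hold for every $T$. The first is well known.

\begin{lemma}\label{l:div}
Let $A\supseteq F$ be a field and $S\supseteq A$. If $\tp_L(c/S)$ does not
divide over $A$, then $c$ is free from $S$ over $A$.
\end{lemma}

\begin{proof}
Otherwise there are a finite tuple $b'$ and an element $b$ in $S$ such that
$b$ is transcendental over $A(b')$ and algebraic over $A(c,b')$. So, for some
polynomial $P$ over $A$, the tuple $c$ satisfies the formula
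``$P(\xx,b',Y)$ is a nonzero polynomial in $Y$ with root $b$''. By algebraic
boundedness $b$ has infinitely many $L$-conjugates over $Ab'$. The
corresponding conjugates of the formula are $(1+\deg_YP)$-inconsistent, so it
divides over $A$.
\end{proof}

\begin{proposition}\label{p:nondiv}
Let $A\subseteq B$ be differential subfields. If $\tp_L(\Jet a/B)$ does not
fork over $A$, then $\tp_{\db}(a/B)$ does not divide over $A$.
\end{proposition}

\begin{proof}
Enumerate $B$, and let $(B_i)_{i\in\mathbb Q}$ be $\Ld$-indiscernible over $A$
with $B_0=B$. Put $q(\xx,B)=\tp_L(\Jet a/B)$ and
$\Sigma=\bigcup_iq(\xx,B_i)$. If $\Jet a'$ realizes $\Sigma$, then
$a'B_i\equiv^{\db}aB$ for all $i$ by Fact~\ref{f:QE}, and we are done.

Suppose that no jet realizes $\Sigma$. By Theorem~\ref{t:ext}, a nonzero
$f\in\C[\ts]$ vanishes at all realizations of $\Sigma$. These form a set
invariant under the group $G$ of $L$-automorphisms over $A$ that permute the
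tuples $B_i$. By Lemma~\ref{l:artin} we may assume that $G$ fixes $f$, which
we identify with its tuple of coefficients. Every order automorphism of
$\mathbb Q$ is induced by an element of $G$. Hence $(B_if)_{i\in\mathbb Q}$ is
$L$-indiscernible over $A$.

Extend $q(\xx,B)$ to an $L$-type over $Bf$ that does not fork over $A$. By
Lemma~\ref{l:div}, this type contains the formula $f(\ts)\neq0$. Since it does
not divide over $A$, the set $\Sigma\cup\{f(\ts)\neq0\}$ is consistent. This
contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
Let $a$ be a finite tuple, $S$ a set, and $B=F\langle S\rangle$. Apply local
character in $T$ to the countably many finite subtuples of $\Jet a$. We get
$S_0\subseteq S$ with $|S_0|\leq|T|$ such that $\tp_L(\Jet a/B)$ does not fork
over $A=F\langle S_0\rangle$. By Proposition~\ref{p:nondiv},
$\tp_{\db}(a/B)$ does not divide over $A$. As $A$ lies in the
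$\Ld$-definable closure of $S_0$, it does not divide over $S_0$ either. So
$T_g$ has local character.
\end{proof}

\subsection{Forking and the independence theorem}
As in \cite{FT25}, a simple theory has \emph{IACS} if the following holds for
every algebraically closed real set $M$ and all finite tuples $a,b,a',b'$: if
\[
a\ind_Mb,\qquad a'\ind_Ma,\qquad b'\ind_Mb,\qquad a'\equiv_Mb',
\]
then $\tp(a'/Ma)\cup\tp(b'/Mb)$ has a realization $c$ with $c\ind_Mab$. The
conclusion says that this union does not fork over $M$, so the property
extends to infinite tuples.

\begin{thm}\label{t:forking}
Let $T$ be simple. For all sets $S_0,S_1,S_2$,
\[
S_1\ind^{\db}_{S_0}S_2\iff\Jet S_1\ind^L_{\Jet S_0}\Jet S_2.
\]
If $T$ has IACS, then so does $T_g$.
\end{thm}

\begin{proof}
We may replace $S_1$ by a finite tuple $a$, and $S_0$, $S_2$ by
$A=F\langle S_0\rangle$, $B=F\langle S_0S_2\rangle$. The implication from
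right to left is Proposition~\ref{p:nondiv}.

Conversely, suppose that $\Jet a$ satisfies an $L$-formula
$\varphi(\xx,\Jet b)$ that divides over $A$ in $T$, where $b$ is a finite
tuple from $B$. Let $(c_i)_{i<\omega}$ be a Morley sequence in
$\tp_L(\Jet b/A)$. By Kim's lemma, $\{\varphi(\xx,c_i):i<\omega\}$ is
$m$-inconsistent for some $m$. We make the $c_i$ into jets, one at a time. If
$c_0,\dots,c_{i-1}$ are jets, then $A(c_0,\dots,c_{i-1})$ is a differential
subfield, and $c_i$ is free from it over $A$ by Lemma~\ref{l:div}. By
Theorem~\ref{t:ext}, an $L$-automorphism over this field takes $c_i$ to a jet;
apply it to the whole sequence. So we may assume $c_i=\Jet b_i$ for all $i$.
Then $b_i\equiv^{\db}_Ab$ by Fact~\ref{f:QE}, and
$\varphi(\Jet x,\Jet b)$ divides over $A$ in $T_g$.

Finally, let $M,a,b,a',b'$ satisfy the hypotheses of IACS in $T_g$. Then $M$
is an $L$-algebraically closed differential subfield, and the four jets
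satisfy the hypotheses in $T$. Let $c$ be given by IACS in $T$, and put
$B=F\langle Mab\rangle$. By Lemma~\ref{l:div}, $c$ is free from $B$ over $M$.
By Theorem~\ref{t:ext}, $\Jet c'\equiv^L_Bc$ for some $c'$. By
Fact~\ref{f:QE} and the equivalence just proved, $c'$ is as required.
\end{proof}

\section{Elimination of imaginaries}\label{sec:EI}

In this section $T$ need not be simple.

\begin{thm}\label{t:EI}
Let $X\subseteq\C^n$ be $\Ld$-definable with parameters. There is an imaginary
$e$ of $T$ such that an $\Ld$-automorphism of $\C$ fixes $X$ setwise iff it
fixes $e$.
\end{thm}

\begin{proof}
By Fact~\ref{f:QE} there are an $L(\emptyset)$-definable family $(Y_u)$ and a
finite tuple $b$ such that $X=X_b$, where $X_u=\{x:\Jet x\in Y_u\}$. Let $G$
be the group of $\Ld$-automorphisms that fix $X$ setwise. Let $E$ be the set
of imaginaries of $T$ fixed by $G$, and $A=E\cap\C$. The set $E$ is small,
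since its elements are $\Ld$-definable over $b$, and $A$ is a differential
subfield.

Let $\sigma$ be an $\Ld$-automorphism over $E$, and $a\in X$. It suffices to
prove that $\sigma a\in X$. Indeed, $X$ is then invariant over $E$, hence
definable over a finite tuple $e$ from $E$, and $G$ fixes $e$. Let $c=\Jet a$,
and let $p$ and $\ts$ be as in \S\ref{sec:ext}.

\smallskip
\emph{Step 1: the germ of $Y_b$ on $p$ is coded in $E$.}
For $\theta\in p$ and a finite $\sv\subseteq\ts$, write
$u\sim_{\theta,\sv}v$ if some nonzero polynomial in $\sv$ vanishes at all
points of the symmetric difference $Y_u\triangle Y_v$ that satisfy $\theta$.
Multiplying polynomials shows that this is an equivalence relation. It becomes
coarser when $\theta$ is strengthened or $\sv$ is enlarged. By
Fact~\ref{f:dim}, it says that the projection of
$(Y_u\triangle Y_v)\cap\theta(\C)$ to the coordinates $\sv$ has dimension less
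than $|\sv|$. So it is $L(A)$-definable, and
\begin{equation}\label{e:germ}
\parbox{0.8\textwidth}{if $u\sim_{\theta,\sv}v$ and $c'\models p$ is free from
$uv$ over $A$, then $c'\in Y_u$ iff $c'\in Y_v$.}
\end{equation}

If $X_u=X$, then no jet lies in $Y_u\triangle Y_b$. By
Theorem~\ref{t:ext}, part 2), and compactness, $u\sim_{\theta,\sv}b$ for some
$\theta$ and $\sv$. The set $\{u:X_u=X\}$ is $\Ld$-definable, so by
compactness again one pair $(\theta,\sv)$ works for all its elements. Let $R$
be the $\sim_{\theta,\sv}$-class of $b$; then $Gb\subseteq R$. The group $G$
fixes $A$, so it permutes the classes, and therefore it fixes $R$ setwise.
Since $R$ is $L$-definable with parameters, its code lies in $E$. Hence
$\sigma R=R$.

\smallskip
\emph{Step 2: the germ decides membership.}
By Corollary~\ref{c:free}, choose $b_1\in Gb$ free from $c$ over $A$. Then
choose $b_2\in Gb$ free from $(\sigma c,\sigma b_1)$ over $A$. The tuple
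$\sigma c$ realizes $p$ and is free from $\sigma b_1$ over $A$, so it is free
from $(\sigma b_1,b_2)$ over $A$. Both $\sigma b_1$ and $b_2$ lie in $R$, and
$X_{b_1}=X_{b_2}=X$. Using \eqref{e:germ} for the third implication,
\[
a\in X\implies c\in Y_{b_1}\implies\sigma c\in Y_{\sigma b_1}
\implies\sigma c\in Y_{b_2}.
\]
As $\sigma c=\Jet(\sigma a)$, this gives $\sigma a\in X_{b_2}=X$.
\end{proof}

Every imaginary of $T_g$ is the code of a definable set, namely its class.
This proves part 2) of the Main Theorem, and gives:

\begin{corollary}\label{c:EI}
$T_g$ eliminates imaginaries modulo $T^{eq}$. If $T$ has elimination of
imaginaries, or its weak or geometric form, then $T_g$ has the same property.
\end{corollary}

This contains the transfer theorems for imaginaries in
\cite[\S\S7 and~11]{FT25}. As observed in \cite{FKM26}, it also implies the
conjecture made there that $T_g$ has geometric elimination of imaginaries
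whenever $T$ is rosy.

\section{Open core}\label{sec:open}

Fix $n$, and an $L(\emptyset)$-definable family of sets that is a basis for a
topology on $K^n$ for every $K\models T$. We say that \emph{dimension is
local} if every nonempty $L(K)$-definable $Z\subseteq K^n$ has a point all of
whose basic neighbourhoods meet $Z$ in a set of dimension $\dim Z$. We need no
relation between the topologies for different~$n$.

\begin{thm}\label{t:open}
Assume that dimension is local. Let $(K,\db)\models T_g$, and let
$A\subseteq K$ be closed under $\db$. Then every closed, and hence every open,
$\Ld(A)$-definable set $X\subseteq K^n$ is $L(A)$-definable.
\end{thm}

\begin{proof}
We may work in $\C$ and replace $A$ by the differential subfield $F(A)$. Let
$X$ be closed, $a\in X$, and $a^*\equiv^L_Aa$. By compactness it suffices to
show that $a^*\in X$. So let $U$ be a basic neighbourhood of $a^*$; we show
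that it meets $X$. Take a differential subfield $B\supseteq A$ over which $U$
is $L$-definable, and put $d=\rk(a/A)$.

Let $Z$ be an $L(A)$-definable set containing $a$. Let $Z'$ consist of the
points of $Z$ that have a basic neighbourhood $V$ with $\dim(Z\cap V)<d$. This
set is $L(A)$-definable, and $\dim Z'<d$ by locality. Thus
$a^*\in Z\setminus Z'$, and so $\dim(Z\cap U)\geq d$. By compactness there is
$c_0\in U$ with $c_0\equiv^L_Aa$ and $\rk(c_0/B)\geq d$. Then $c_0$ is free
from $B$ over $A$.

Extend $c_0$ to a realization $c$ of $p=\tp_L(\Jet a/A)$. The field
$\dcl_L(Ac_0)$ is algebraic over $A(c_0)$, so by Corollary~\ref{c:free} we may
take $c$ free from $B$ over $A(c_0)$. Then $c$ is free from $B$ over $A$.
Theorem~\ref{t:ext} gives $a'$ with $\Jet a'\equiv^L_Bc$. Now $a'\in U$, and
$a'\in X$ because $a'\equiv^{\db}_Aa$.
\end{proof}

\begin{remark}
By \cite{FH12}, dimension is local for the powers of a definable Hausdorff
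group topology on $(K,+)$ whose nonempty definable open sets have full
dimension. A non-trivial, non-discrete ring topology on a field is Hausdorff,
because the closure of $0$ is an ideal. Its nonempty open sets are then
infinite, so open boxes have full dimension. Hence Theorem~\ref{t:open}
applies to every definable topology of this kind, as in
\cite[Cor.~11.11]{FT25}.
\end{remark}

\section{\texorpdfstring{$\omega$}{omega}-stability}\label{sec:tt}

We count $k=1$ as the commutative case. The proof below is a small variation
on the one in \cite[\S9]{FT25}, and uses the same three classical results.

\begin{thm}
$T_g$ is totally transcendental iff the derivations commute and $T$ is
$\mathrm{ACF}_0$ with some constants named.
\end{thm}

\begin{proof}
Under the stated conditions $T_g$ is $\mathrm{DCF}_{0,k}$ with constants,
which is totally transcendental \cite{McG00}.

Conversely, let $B$ be a differential subfield, and $u_0,u_1,\dots$
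algebraically independent over $B$. Extend $\db$ from $B$ to
$B(u_0,u_1,\dots)$ by $\eps_1u_i=u_{i+1}$ and $\eps_ju_i=0$ for $j>1$. This
tuple is admissible. In the non-commutative case we may instead choose each
$\eps_2u_i\in\{0,1\}$ freely. If some $L(B)$-definable $Z\subseteq\C$ is
infinite and coinfinite, we may choose freely which $u_i$ lie in $Z$. By
Lemma~\ref{l:embed}, every pattern of truth values is then realized for the
formulas $\delta_2\delta_1^ix=0$, respectively $\delta_1^ix\in Z$
($i<\omega$). Either family gives a binary tree of consistent formulas.

So if $T_g$ is totally transcendental, then the derivations commute and $T$ is
strongly minimal. A strongly minimal field is algebraically closed
\cite{Mac71}. A strongly minimal expansion of an algebraically closed field
that leaves algebraic closure unchanged is an expansion by constants
\cite[Thm.~1]{Hru92}; apply this over $F$.
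\end{proof}

\section{An open problem}

Proposition~\ref{p:nondiv} holds for every $T$, while its converse in
Theorem~\ref{t:forking} uses Kim's lemma.

\begin{question}
For which non-simple $T$ is forking in $T_g$ the same as forking of jets
in~$T$?
\end{question}

\begin{thebibliography}{FKM26}

\bibitem[BH12]{BH12} G.~Boxall and P.~Hieronymi, \emph{Expansions which
introduce no new open sets}, J. Symb. Log. 77 (2012), 111--121.

\bibitem[CH99]{CH99} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of
difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem[CKP23]{CKP23} P.~Cubides Kovacsics and F.~Point, \emph{Topological
fields with a generic derivation}, Ann. Pure Appl. Logic 174 (2023);
arXiv:1912.07912.

\bibitem[Dri89]{vdD89} L.~van den Dries, \emph{Dimension of definable sets,
algebraic boundedness and Henselian fields}, Ann. Pure Appl. Logic 45 (1989),
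189--209.

\bibitem[FH12]{FH12} A.~Fornasiero and I.~Halupczok, \emph{Dimension in
topological structures: topological closure and local property}, in Groups and
Model Theory, Contemp. Math. 576, Amer. Math. Soc., 2012.

\bibitem[FK21]{FK21} A.~Fornasiero and E.~Kaplan, \emph{Generic derivations on
o-minimal structures}, J. Math. Log. 21 (2021), 2150007.

\bibitem[FKM26]{FKM26} A.~Fornasiero, E.~Kaplan and A.~Matthews,
\emph{Geometric fields, ranks, and generic derivations}, arXiv:2605.22725.

\bibitem[FT24]{FT24} A.~Fornasiero and G.~Terzo, \emph{Generic derivations on
algebraically bounded structures}, J. Symb. Log., published online November
2024.

\bibitem[FT25]{FT25} A.~Fornasiero and G.~Terzo, \emph{Generic derivations on
algebraically bounded structures II. Model theoretical properties},
arXiv:2507.22181.

\bibitem[Hru92]{Hru92} E.~Hrushovski, \emph{Strongly minimal expansions of
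algebraically closed fields}, Israel J. Math. 79 (1992), 129--151.

\bibitem[JY23]{JY23} W.~Johnson and J.~Ye, \emph{A note on geometric theories
of fields}, Model Theory 2 (2023), 121--132.

\bibitem[KK25]{KK25} E.~Kaplan and C.~Kesting, \emph{Generic derivations,
differential largeness, and NTP$_2$}, arXiv:2508.13919.

\bibitem[Kim98]{Kim98} B.~Kim, \emph{Forking in simple unstable theories},
J. London Math. Soc. 57 (1998), 257--267.

\bibitem[Kim26]{Kim26} J.~Kim, \emph{$n$-variable theorems for dividing lines
characterized by positive consistency-inconsistency configurations, and their
applications to preservation problems}, arXiv:2609.36394.

\bibitem[LM24]{LSM} O.~Le\'on S\'anchez and S.~Mohamed, \emph{Neostability
transfers in derivation-like theories}, arXiv:2409.11248.

\bibitem[Mac71]{Mac71} A.~Macintyre, \emph{On $\omega_1$-categorical theories
of fields}, Fund. Math. 71 (1971), 1--25.

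\bibitem[McG00]{McG00} T.~McGrail, \emph{The model theory of differential
fields with finitely many commuting derivations}, J. Symb. Log. 65 (2000),
885--913.

\bibitem[Moh23]{Moh23} S.~Mohamed, \emph{The uniform companion for fields with
free operators in characteristic zero}, arXiv:2311.01856.

\bibitem[MS14]{MS14} R.~Moosa and T.~Scanlon, \emph{Model theory of fields
with free operators in characteristic zero}, J. Math. Log. 14 (2014), 1450009.

\bibitem[Rid19]{Rid19} S.~Rideau, \emph{Imaginaries and invariant types in
existentially closed valued differential fields}, J. Reine Angew. Math. 750
(2019), 157--196.

\bibitem[TZ12]{TZ12} K.~Tent and M.~Ziegler, \emph{A Course in Model Theory},
Lecture Notes in Logic 40, Cambridge Univ. Press, 2012.

\end{thebibliography}

\end{document}
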